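\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Primordial black holes and secondary gravitational waves from the Higgs field with a prescribed power spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical examples have shown that a Higgs inflaton with a noncanonical kinetic term can produce primordial black holes. We prove that the whole curvature power spectrum can be chosen in advance. Every smooth spectrum whose logarithmic slope $n$ and running $\alpha$ obey one inequality, for example $n^2-\alpha<63/8$, is generated by a positive kinetic function, for any positive Higgs self-coupling and any sufficiently low inflationary scale. The result holds in linear perturbation theory without the slow-roll approximation, and it does not limit the number, positions or heights of the peaks. It follows from a nonperturbative two-sided bound on the background in terms of $n$ and $\alpha$. Broken power-law peaks of arbitrary height can rise with any slope below $3$, and we prove that they cannot for slopes between $3$ and $5$. As an application we obtain a model with $\lambda=0.13$, $n_s=0.9728$ and any $r\lesssim0.006$ that has no ultra-slow-roll phase. With the usual Gaussian estimate its black holes make up all the dark matter, and its secondary gravitational waves are within the reach of LISA.
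\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave (GW) astronomy \cite{LIGO} has made it possible to test whether some black holes are primordial \cite{Bird}. Primordial black holes (PBHs) form when large overdensities reenter the horizon \cite{CarrHawking}, and in the asteroid mass range they could be all of the dark matter (DM) \cite{CarrKuhnel}. This requires a curvature power spectrum of order $10^{-2}$ on small scales, whereas the cosmic microwave background (CMB) gives $A_s=2.1\times10^{-9}$ at $k_*=0.05\ \mathrm{Mpc}^{-1}$ \cite{Planck}. The same perturbations source scalar induced secondary GWs (SIGWs) \cite{Ananda,Kohri}, which for asteroid masses fall in the band of LISA \cite{LISA}.

It would be economical if the Higgs field generated these perturbations. A nonminimal coupling to gravity \cite{Bezrukov} or a field-dependent kinetic term \cite{Nakayama} flattens its potential enough for inflation, and a peak in the kinetic term enhances the spectrum \cite{Lin20}. Yi, Gong, Wang and Zhu \cite{Yi} combined a flattening term with such a peak and found numerical Higgs models with abundant PBHs. Other choices of the kinetic function followed \cite{YiGao,Solbi}. The benchmarks of Ref.~\cite{Yi} have tensor-to-scalar ratios $r\ge0.037$, and those with a constant Higgs self-coupling have $\lambda\sim10^{-9}$. CMB data now give $r<0.034$ and $n_s=0.9682\pm0.0032$, and the tilt moves to $n_s=0.9728\pm0.0029$ when DESI data are added \cite{Balkenhol}. With an additional nonminimal coupling, Ref.~\cite{Lin21} reached $r=7\times10^{-4}$ and $n_s=0.965$--$0.970$ for $\lambda\sim10^{-7}$. In these works the kinetic function is guessed and the spectrum is computed case by case.

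Other approaches start from a chosen history of the slow-roll parameters \cite{Franciolini}, or solve particular backgrounds analytically \cite{MMO,Karam,Motohashi26,Cruces}. To start from the spectrum itself one needs an inverse formula. This is known to first and second order around scale invariance \cite{Joy}, which gives no control over an enhancement by $10^7$. Habib, Heitmann and Jungman \cite{Habib} recognized that the exact problem is one of inverse scattering. It has since been solved numerically in examples \cite{Mastache16} and in the Born approximation \cite{Mastache26}. These works do not determine when the reconstructed background can be supported by a given potential. For the Higgs field this is the essential point, because a positive kinetic function can stretch the potential but cannot give it a local maximum.

We therefore ask which spectra the Higgs potential can produce. In this paper we derive exact upper and lower bounds on the background from the slope and running of the spectrum. They give a pointwise condition on the spectrum which guarantees that a positive kinetic function exists. The CMB parameters, the peaks and the self-coupling then become independent inputs. We also show that the limiting slope $3$ in this condition is a real obstruction. The inverse spectral tools that we use are classical \cite{Chadan,Krein,Denisov}. The bounds, the realizability condition and the obstruction are, to our knowledge, new.

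\section{The enhancement mechanism}

We use the action of Ref.~\cite{Yi} with $M_\mathrm{pl}=1$,
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac{K(\phi)}2(\partial\phi)^2-V(\phi)\right],
\end{equation}
where $K=1+G>0$. We assume only that $V(v)=0$ and that $V$ is smooth with $V_\phi>0$ for $v<\phi<\phi_\mathrm{max}$. Let $N=\ln a$, $\epsilon=-\dot H/H^2$ and $\epsilon_2=d\ln\epsilon/dN$. The Friedmann equations are $V=H^2(3-\epsilon)$ and $K(d\phi/dN)^2=2\epsilon$, and they imply the field equation when $\dot\phi\ne0$. The first one gives $dV/dN=-\epsilon H^2(6-2\epsilon+\epsilon_2)$, so a field that rolls down the potential must have
\begin{equation}\label{mono}
6-2\epsilon+\epsilon_2>0 .
\end{equation}
Conversely, take an expansion history with $\epsilon>0$ that obeys Eq.~\eqref{mono} and has $H^2(3-\epsilon)$ in the range of $V$. It is an exact solution for
\begin{equation}\label{K}
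\phi=V^{-1}\!\left[H^2(3-\epsilon)\right],\quad
K=\frac{2V_\phi^2}{\epsilon H^4(6-2\epsilon+\epsilon_2)^2}.
\end{equation}
Since $\phi$ decreases strictly, this defines a smooth positive function $K(\phi)$. Our task is to find the history that produces a given spectrum and to prove that it obeys Eq.~\eqref{mono}.

Let $x$ be minus the conformal time, let a prime denote $d/dx$, and put $z=a\sqrt{2\epsilon}$. The curvature perturbation obeys
\begin{equation}\label{MS}
(z^2\zeta_k')'+k^2z^2\zeta_k=0,
\end{equation}
with $z\zeta_k\to e^{ikx}/\sqrt{2k}$ as $x\to\infty$. The spectrum is $P(k)=k^3|\zeta_k(0)|^2/2\pi^2$. As usual, $z$ is continued over the half-line to define the vacuum and the frozen amplitude. A model that follows $z$ for $x_e\le x\le x_i$ has this spectrum for $1/x_i\ll k\ll1/x_e$, up to the standard corrections that vanish as $kx_i\to\infty$ and $kx_e\to0$. This is the sense in which our spectra are exact.

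We call $z$ \emph{regular} if $z=z_0/\theta$, where $z_0$ is a constant, $\theta>0$ for $x>0$, $\theta(0)=0$, $\theta'(0)=1$, and $q=\theta''/\theta$ is smooth with $\int_0^\infty(1+x)|q|dx<\infty$. We need three standard facts about the equation $u''+(k^2-q)u=0$ for such $q$ \cite{Chadan}.

(i) There is a solution $u_k\to e^{ikx}$ at infinity. With $F(k)=u_k(0)$, the solution $\psi_k$ with $\psi_k(0)=0$ and $\psi_k'(0)=1$ oscillates at infinity with amplitude $|F|/k$.

(ii) Because $\psi_0=\theta$ has no node, there are no bound states, and the transform $\hat g(k)=\int g\psi_k\,dx$ of a real square integrable function obeys
\begin{equation}\label{parseval}
\int_0^\infty g^2dx=\frac2\pi\int_0^\infty\hat g^2\,\frac{k^2dk}{|F|^2}.
\end{equation}

(iii) There is a continuous kernel $T$, independent of $k$, such that $k\psi_k(x)=\sin kx+\int_0^xT(x,t)\sin kt\,dt$.

Substitution shows that the vacuum solution of Eq.~\eqref{MS} is $\zeta_k=(\theta u_k'-\theta'u_k)/(ik\sqrt{2k}\,z_0)$. Setting $x=0$ gives
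\begin{equation}\label{jost}
P(k)=\frac{|F(k)|^2}{4\pi^2z_0^2},
\end{equation}
which is a form of the relation found in Ref.~\cite{Habib}.

Now let a \emph{target spectrum} be any smooth positive $P(k)$ that is constant at very small $k$ and equals a constant $P_\infty$ at very large $k$. The flat ends may lie far outside the physical range. We first show, by Krein's method \cite{Krein,Denisov}, that every target comes from a regular $z$. Put $W(k)=P_\infty/P(|k|)$ and write
\begin{equation}
W-1=\int_{-\infty}^\infty w(t)e^{ikt}dt,\quad
\ln W=\int_{-\infty}^\infty\ell(t)e^{ikt}dt .
\end{equation}
Both $w$ and $\ell$ are real and even. Together with their derivatives they decay rapidly, that is, faster than any power. Consider the linear equation
\begin{equation}\label{krein}
\Gamma_\rho(t)+\int_0^\rho w(t-\tau)\Gamma_\rho(\tau)d\tau=w(t),\quad 0\le t\le\rho .
\end{equation}
By Plancherel's theorem the operator on the left is bounded below by $\min W>0$ on $L^2(0,\rho)$. The solution is therefore unique, and it is smooth in $\rho$ and $t$. Differentiating Eq.~\eqref{krein} in $\rho$ and comparing with its reflection $t\to\rho-t$ gives
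\begin{equation}\label{flow}
\partial_\rho\Gamma_\rho(t)=-\Gamma_\rho(\rho)\,\Gamma_\rho(\rho-t).
\end{equation}
Define $\Pi_\rho(k)=1-\int_0^\rho\Gamma_\rho e^{ikt}dt$ and $A(x)=2\Gamma_{2x}(2x)$, and write $e^{-ikx}\Pi_{2x}=C-iS$ with $C$ and $S$ real. Equation~\eqref{flow} implies
\begin{equation}
C'=-kS-AC,\qquad S'=kC+AS,
\end{equation}
with $C=1$ and $S=0$ at $x=0$. Hence $S/k=\psi_k$ for $q=A^2+A'$, and the limit $k\to0$ gives
\begin{equation}\label{theta}
\theta(x)=\frac1{E(x)}\int_0^xE^2dt>0,\quad E(x)=e^{-\int_0^xA\,dt}.
\end{equation}

To control large $x$, let $\Pi_\infty(k)=\exp(-\int_0^\infty\ell e^{ikt}dt)$, so that $|\Pi_\infty|^2=1/W$. Expanding the exponential in convolutions gives $\Pi_\infty=1-\int_0^\infty\Gamma_\infty e^{ikt}dt$, where $\Gamma_\infty$ decays rapidly. The function $W\Pi_\infty=1/\Pi_\infty(-k)$ has no Fourier component at $t>0$, so $\Gamma_\infty$ solves Eq.~\eqref{krein} with $\rho=\infty$. On $[0,\rho]$ the difference $\Gamma_\rho-\Gamma_\infty$ then solves Eq.~\eqref{krein} with the source $\int_\rho^\infty w(t-\tau)\Gamma_\infty(\tau)d\tau$. Its $L^2$ norm therefore decays rapidly with $\rho$. By the equation and the Cauchy--Schwarz inequality, so does its maximum. It follows that $\Pi_\rho\to\Pi_\infty$ and that $A$ decays rapidly. The same holds for $A'$, by Eq.~\eqref{flow} and the $t$ derivative of Eq.~\eqref{krein}.

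Thus $z=z_0/\theta$ is regular. The amplitude of $S$ at infinity is $W^{-1/2}$, so fact (i) gives $|F|^2=1/W$. With $4\pi^2z_0^2=1/P_\infty$, Eq.~\eqref{jost} returns the target spectrum.

This construction says nothing yet about Eq.~\eqref{mono}. For that we need to bound
\begin{equation}
s(x)=-\frac{xz'}z
\end{equation}
without solving Eq.~\eqref{krein}. Let $\mathcal F$ be the space of functions
\begin{equation}\label{class}
f(p)=\int_0^1g(t)\frac{\sin pt}p\,dt
\end{equation}
with real $g\in L^2(0,1)$. For every regular $z$, the integral $I(x)=\int_0^xdt/z^2$ obeys
\begin{equation}\label{var}
\frac1{I(x)}=\min_{f\in\mathcal F,\ f(0)=1}\ \frac1{2\pi^3}\int_0^\infty f(kx)^2\,\frac{k^2dk}{P(k)} .
\end{equation}
Indeed, the Volterra operator in fact (iii) is invertible, so the transforms $\hat g$ of functions supported in $[0,x]$ are exactly the functions $f(kx)$. Under the constraint $\hat g(0)=\int g\theta\,dx=1$, the left side of Eq.~\eqref{parseval} has the minimum $1/\int_0^x\theta^2dt$. Equation~\eqref{jost} then gives Eq.~\eqref{var}. Such a minimum is known in spectral theory as a Christoffel function \cite{Denisov}. It shows that $P$ determines the regular $z$ uniquely. It also shows that $I$ increases with $P$, so comparison with a constant spectrum gives
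\begin{equation}\label{Imin}
I(x)\ge\frac{4\pi^2}3x^3\min P .
\end{equation}

The useful property of Eq.~\eqref{var} is that a change of time is equivalent to a shift of the spectrum in $\ln k$. Replacing $x$ by $e^tx$ multiplies the right side by $e^{-3t}$ and replaces $P$ by $P_t(k)=P(e^{-t}k)$. Let $f_x$ be the minimizer at time $x$, and let $\langle\cdot\rangle$ be the average with the probability measure
\begin{equation}
\frac{I(x)}{2\pi^3}\,f_x(kx)^2\,\frac{k^2dk}{P(k)} .
\end{equation}
Then, for every target spectrum and all real $t$,
\begin{equation}\label{sandwich}
\left\langle\frac P{P_t}\right\rangle^{-1}\le\frac{I(e^tx)}{e^{3t}I(x)}\le\left\langle\frac{P_t}P\right\rangle .
\end{equation}
The left inequality follows by using $f_x$ as a trial function at time $e^tx$. For the right one, stationarity of the minimum gives
\begin{equation}
f(0)=\frac{I(x)}{2\pi^3}\int_0^\infty f(kx)f_x(kx)\frac{k^2dk}P
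\end{equation}
for all $f\in\mathcal F$. If $f(0)=1$, the Cauchy--Schwarz inequality yields
\begin{equation}
1\le\left\langle\frac{P_t}P\right\rangle\frac{I(x)}{2\pi^3}\int_0^\infty f(kx)^2\frac{k^2dk}{P_t},
\end{equation}
and minimizing over $f$ completes the proof.

Define the slope, the running and the variance of the slope by
\begin{equation}
n=\frac{d\ln P}{d\ln k},\quad\alpha=\frac{dn}{d\ln k},\quad\sigma^2=\langle n^2\rangle-\langle n\rangle^2 .
\end{equation}
For a target spectrum, $\ln(P_t/P)=-nt+\alpha t^2/2+O(t^3)$ uniformly in $k$. The logarithms of the lower and upper bounds in Eq.~\eqref{sandwich} are therefore $-\langle n\rangle t+(\langle\alpha\rangle\mp\sigma^2)t^2/2+O(t^3)$. At first order they agree, so
\begin{equation}\label{m}
m\equiv\frac{d\ln I}{d\ln x}=\frac x{z^2I}=3-\langle n\rangle>0 .
\end{equation}
At second order we use $dm/d\ln x=m(1+2s-m)$ and obtain
\begin{equation}\label{bound}
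\left|\,2(s-1)+\langle n\rangle-\frac{\langle\alpha\rangle}{3-\langle n\rangle}\right|\le\frac{\sigma^2}{3-\langle n\rangle}.
\end{equation}
Since $2(s-1)\to\epsilon_2$ as $\epsilon\to0$, this is a nonperturbative form of the slow-roll relation $n=-\epsilon_2$. Neither $n$, nor $\alpha$, nor the enhancement has to be small. As a check, linearizing Eq.~\eqref{var} about a constant spectrum gives
\begin{equation}
\delta\ln z^{-2}=\frac2\pi\int_0^\infty\frac{dk}k\left[\frac{1-\cos2kx}{kx}-\sin2kx\right]\delta\ln P,
\end{equation}
which is the leading inverse formula of Ref.~\cite{Joy}.

The average in Eq.~\eqref{bound} depends on the unknown $f_x$. We remove this dependence by a pointwise condition. Suppose that, for some $0<n_1<3$ and $n_2>0$,
\begin{equation}\label{cond}
D[P]\equiv\alpha-(n-n_1)(n+n_2)\ge0\quad\text{for all }k .
\end{equation}
This implies $-n_2\le n\le n_1$, because outside that interval $\alpha>0$ and $n$ could not return to zero at both ends. With $\mu=3-n$, $\mu_1=3-n_1$ and $\mu_2=3+n_2$, the condition reads $\mu^2-\alpha\le(\mu_1+\mu_2)\mu-\mu_1\mu_2$. The lower bound in Eq.~\eqref{bound} becomes
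\begin{equation}
\begin{split}
1+2s&\ge2m-\frac{\langle\mu^2-\alpha\rangle}m\\
&\ge2m+\frac{\mu_1\mu_2}m-\mu_1-\mu_2 .
\end{split}
\end{equation}
Minimizing over $m>0$, we find $1+2s\ge-\Delta$ at all times, where
\begin{equation}\label{Delta}
\Delta=\max\left\{-1,\ \mu_1+\mu_2-2\sqrt{2\mu_1\mu_2}\right\}.
\end{equation}

It remains to recover the expansion history from $z$. In terms of $y=1/(aH)$, the exact equations are
\begin{equation}\label{bg}
y'=1-\epsilon,\quad(H^{-2})'=-z^2y,\quad\epsilon=\tfrac12z^2y^2H^2 .
\end{equation}
We integrate them from $x_e$ to $x_i$, starting with $y=x_e$ and $H=H_e$. Fix $0<\bar\epsilon<1$, let $B$ be an upper bound for $x^2z^2$, and choose
\begin{equation}\label{He}
H_e^{-2}\ge B\left(\ln\frac{x_i}{x_e}+\frac1{2\bar\epsilon}\right).
\end{equation}
By Eqs.~\eqref{Imin} and \eqref{m} we may take $B=3/(4\pi^2\mu_1\min P)$. As long as $\epsilon<1$ we have $0<y\le x$. Then $H^{-2}\ge H_e^{-2}-B\ln(x/x_e)$, and hence $\epsilon\le BH^2/2\le\bar\epsilon$. The solution therefore exists on the whole interval, with $1-\bar\epsilon\le y/x\le1$. Since $z=a\sqrt{2\epsilon}$ and $dN=-dx/y$,
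\begin{equation}\label{eps2}
\epsilon_2=2\left(\frac{sy}x-1\right)\ge-3-\Delta .
\end{equation}

If $\Delta<3$, we take $\bar\epsilon<(3-\Delta)/2$, and Eq.~\eqref{mono} holds. Moreover $H\to0$ uniformly as $H_e\to0$, so for small $H_e$ the field stays below $\phi_\mathrm{max}$. To end inflation after $x_e$, we raise $\epsilon_2$ smoothly to a positive value and keep it there until $\epsilon$ passes through $1$. This preserves Eq.~\eqref{mono}. Equation~\eqref{K} now gives $K$ along the whole trajectory, and at smaller $\phi$ we join it smoothly to $1$. We have proved our main result.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let a target spectrum $P$ obey Eq.~\eqref{cond} with $\Delta<3$, and let $V$ be any increasing potential as above. For any interval $[x_e,x_i]$ and every sufficiently small $H_e$, there is a smooth $K(\phi)>0$, equal to $1$ near the vacuum, for which inflation produces the spectrum $P$ and then ends. On that interval $\epsilon_2\ge-3-\Delta$, and $K$ is given by Eqs.~\eqref{krein}, \eqref{theta}, \eqref{bg} and \eqref{K}.}
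\medskip

For $n_1=n_2$ the hypothesis reduces to $n^2-\alpha<63/8$. Other choices are listed in Table~\ref{t1}. Every $n_1<3$ is allowed if $n_2$ is small enough, because $\mu_1<2\sqrt{6\mu_1}$. The nonconstant superhorizon mode has $d\zeta/dN\propto\exp[-\int(3+\epsilon_2-\epsilon)dN]$. If $\Delta+\bar\epsilon<0$ this decays at all times, so the background stays on the attractor.

\begin{table}[htp]
\begin{tabular}{cccc}
\hline\hline
\ $n_1$\ &\ $n_2$\ &$\Delta$&Lower bound on $\epsilon_2$\\
\hline
2&2&$-0.32$&$-2.68$\\
2&8&$2.62$&$-5.62$\\
2.5&5&$2.85$&$-5.85$\\
2.8&2.8&$2.96$&$-5.96$\\
2.9&1&$2.32$&$-5.32$\\
\hline\hline
\end{tabular}
\caption{Some rising slopes $n_1$ and falling slopes $n_2$ covered by Theorem 1. The values of $\Delta$ are rounded up.}
\label{t1}
\end{table}

It is easy to build spectra that obey Eq.~\eqref{cond}. For two spectra $P_a$ and $P_b$, put $\omega_{a,b}=P_{a,b}/(P_a+P_b)$. Differentiation gives
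\begin{equation}
\begin{split}
D[P_a+P_b]={}&\omega_aD[P_a]+\omega_bD[P_b]\\
&+2\omega_a\omega_b(n_a-n_b)^2,\\
D\left[\frac{P_aP_b}{P_a+P_b}\right]={}&\omega_bD[P_a]+\omega_aD[P_b].
\end{split}
\end{equation}
The condition is thus preserved when we add spectra or add their reciprocals. Starting from power laws, we obtain
\begin{equation}\label{family}
P=A_s\left(\frac k{k_*}\right)^{n_s-1}+\sum_j\frac{2A_j}{(k/k_j)^{-b_j}+(k/k_j)^{d_j}},
\end{equation}
where $0<b_j\le n_1$, $0<d_j\le n_2$ and $-n_2<n_s-1<n_1$. The number of peaks and the positive constants $A_j$ and $k_j$ are arbitrary. The first term makes $D>0$ and $-n_2<n<n_1$ strictly. Outside any chosen range of $k$ we can therefore bring $n$ slowly to zero while keeping $D>0$, which turns Eq.~\eqref{family} into a target spectrum. In particular, adding a peak does not force a shift of $n_s$.

For the Higgs potential $V=\lambda(\phi^2-v^2)^2/4$, we take as an example one peak with $n_1=n_2=2$,
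\begin{equation}\label{example}
P=A_s\left(\frac k{k_*}\right)^{n_s-1}+\frac{A_p}{\cosh[2\ln(k/k_p)]},
\end{equation}
with $n_s=0.9728$, $k_p=3\times10^{12}\ \mathrm{Mpc}^{-1}$ and $A_p\sim10^{-2}$. We use this form for $10^{-10}\le k/\mathrm{Mpc}^{-1}\le10^{24}$ and flatten it within one $e$-fold at each end, with $|\alpha|\le1$ there. The peak alone has negative running, so the sum has $\alpha\le2.03^2/4<1.1$. Also $1\le\mu\le5$, so $\langle\mu^2\rangle\le6m-5$. The upper bound in Eq.~\eqref{bound} is then $1+2s\le\langle\mu^2+\alpha\rangle/m\le5.22$. Together with Eq.~\eqref{eps2}, this gives
\begin{equation}
-2.68\le\epsilon_2\le2.22
\end{equation}
until the exit phase. The spectrum grows by almost seven orders of magnitude, yet $\epsilon_2$ stays far from the ultra-slow-roll value $-6$. Growth on the attractor was previously obtained with constant roll \cite{MMO}.

We choose $x_i=10^{10}$ Mpc, $x_e=10^{-20}$ Mpc and $\bar\epsilon=0.1$. About $50$ $e$-folds separate the exit of the pivot scale from $x_e$, and the length of the final phase can be adjusted to the reheating history. Since $\min P>4\times10^{-10}$, we may take $B=1.9\times10^8$, and Eq.~\eqref{He} allows every $H_e^2\le7\times10^{-11}$. To leading order in $\epsilon$, $r=2H_*^2/(\pi^2A_s)$ with $H_*\ge H_e$. By continuity every $0<r\lesssim0.006$ is attained. The coupling $\lambda$ enters only through Eq.~\eqref{K}. For $\lambda=0.13$ and $r=10^{-3}$, the pivot scale leaves the horizon at $\phi_*\simeq5.6\times10^{-3}$.

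To estimate the PBH abundance we use the same Gaussian prescription as Ref.~\cite{Yi}, with the mass relation quoted in Ref.~\cite{Lin21},
\begin{gather}
Y_\mathrm{PBH}=\frac{\beta}{3.94\times10^{-9}}\left(\frac{g_*}{10.75}\right)^{-1/4}\left(\frac M{M_\odot}\right)^{-1/2},\\
\beta=\sqrt{\frac2\pi}\frac{\sqrt P}{\mu_c}\,e^{-\mu_c^2/2P},\qquad\mu_c=0.9,\\
M=3.68\left(\frac{g_*}{10.75}\right)^{-1/6}\left(\frac k{10^6\ \mathrm{Mpc}^{-1}}\right)^{-2}M_\odot .
\end{gather}
For $g_*=106.75$ the peak mass is $2.8\times10^{-13}M_\odot$, which lies in the asteroid window. Put $\xi=\mu_c^2/2A_p$. Near the peak the exponent is $-\xi-2\xi\ln^2(k/k_p)$, and Laplace's method gives
\begin{equation}
\int Y_\mathrm{PBH}\,d\ln M\simeq3.8\times10^{14}\,\frac{e^{-\xi}}\xi .
\end{equation}
This equals $1$ for $\xi\simeq30.2$, or $A_p\simeq0.0134$. The number depends on the collapse threshold and on non-Gaussianity \cite{Lin21}. Theorem 1 holds for every $A_p$, so a revised value can be used with the same $n_s$, $r$ and $\lambda$.

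For Gaussian perturbations, the energy density of SIGWs in the radiation era is \cite{Kohri}
\begin{equation}
\begin{split}
\Omega_\mathrm{GW}(k)=\frac1{12}&\int_0^\infty dv\int_{|1-v|}^{1+v}du\ \mathcal A^2\left(\frac{3\chi}{4u^3v^3}\right)^2\\
&\times\left[\mathcal B^2+\pi^2\chi^2\Theta(u+v-\sqrt3)\right]\\
&\times P(uk)P(vk),
\end{split}
\end{equation}
where $u$ and $v$ are now integration variables, $\chi=u^2+v^2-3$, and
\begin{gather}
\mathcal A=\frac{2u^2+2v^2-1-(u^2-v^2)^2}{4uv},\\
\mathcal B=-4uv+\chi\ln\left|\frac{3-(u+v)^2}{3-(u-v)^2}\right| .
\end{gather}
The integrand is nonnegative, so we get a lower bound by keeping only the square $0.87\le u,v\le1$. There $u+v>\sqrt3$, $\mathcal A\ge0.65$, $|\chi|\ge1$ and $uv\le1$. For $k_p\le k\le1.15k_p$, both spectra in the integrand exceed $0.96A_p$. Hence
\begin{equation}
\Omega_\mathrm{GW}\ge\frac{\pi^2}{12}\,\frac9{16}\,(0.65\times0.13\times0.96)^2A_p^2>0.003A_p^2 .
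\end{equation}
The result for a flat spectrum \cite{Kohri} gives the upper bound $0.823A_p^2$. With the usual redshift factor $1.6\times10^{-5}$ and $A_p=0.0134$, the present density obeys
\begin{equation}
8\times10^{-12}<\Omega_{\mathrm{GW},0}h^2<2.4\times10^{-9}
\end{equation}
between $4.7$ and $5.3$ mHz. Even the lower bound is well above the power-law integrated sensitivity of LISA, which is of order $10^{-13}$ \cite{Caprini}.

The running of the self-coupling needs no new calculation. For $V=\lambda(\phi)\phi^4/4$, Theorem 1 applies wherever $4\lambda+d\lambda/d\ln\phi$ stays positive. For the form $\lambda=\lambda_0+b_0\ln^2(\phi/\phi_0)$ used in Ref.~\cite{Yi}, this holds for all $\lambda_0>b_0/16$. If $\lambda$ turns negative, we place $\phi_\mathrm{max}$ at the top of the barrier and lower $H_e$, so absolute vacuum stability is not required. The PBH application then needs reheating well above $2\times10^5$ GeV, the temperature at which $k_p$ reenters. The theorem also covers the T-model of Ref.~\cite{Yi}, whose potential is increasing.

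Finally we show that the restriction $n_1<3$ is not an artifact of the proof. By Eqs.~\eqref{mono} and \eqref{eps2}, a field rolling down its potential with $\epsilon\le\bar\epsilon$ and $y\ge(1-\bar\epsilon)x$ has $2s\ge-\nu$, where $\nu=4/(1-\bar\epsilon)$. For any $n_2>0$ we have $\nu<4+n_2$ when $\bar\epsilon$ is small. The following statement therefore applies to every kinetic function in this regime.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix $3<n_1<5$, $n_2>0$, $c\ge1$ and $4\le\nu<4+n_2$. If $\mathcal E$ is large enough, no regular $z$ with $2s\ge-\nu$ has a spectrum within a factor $c$ of}
\begin{equation}
P_0\left[1+\frac{\mathcal E}{(k/k_p)^{-n_1}+(k/k_p)^{n_2}}\right].
\end{equation}

To prove it, suppose that such a $z$ exists, and set $k_p=1$ and $U=\mathcal EP_0/P$. Then
\begin{equation}\label{U}
\frac{\min\{\mathcal E,k^{-n_1}+k^{n_2}\}}{2c}\le U\le c\min\{\mathcal E,k^{-n_1}+k^{n_2}\},
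\end{equation}
and in particular $U\ge U_0=1/2c$. Define
\begin{equation}
L(x)=\min_{f(0)=1}\frac2\pi\int_0^\infty f(kx)^2k^2U\,dk,
\end{equation}
which is proportional to $1/I(x)$, and $Q=(2/\pi)\int_0^1k^2U\,dk$. We have $Q\le c\mathcal E$. Because $n_1>3$, $Q\to\infty$ as $\mathcal E\to\infty$. The positive constants $c_j$ below do not depend on $\mathcal E$.

A smooth $g\ge0$ supported inside $(0,1)$ gives a rapidly decaying trial function with $|f|\le f(0)=1$. Hence $L(1/2)\le Q+c_1$. On the other hand, Eq.~\eqref{class} gives $|f(k)-1|\le k^2\|g\|/6$ for any trial function, so $f^2\ge2f-1\ge1-k^2\|g\|/3$. We split $U=U_0+(U-U_0)$, use $(2/\pi)\int_0^\infty f^2k^2dk=\|g\|^2$ in the first part, and keep only $k<1$ in the second. This gives
\begin{equation}
\begin{split}
L(1)&\ge Q-U_0+\min_g\left[U_0\|g\|^2-\|g\|\int_0^1k^4U\,dk\right]\\
&\ge Q-c_2,
\end{split}
\end{equation}
where the integral is bounded because $n_1<5$. Thus $J=1/L$ obeys $J(1)-J(1/2)\le c_3/Q^2$ for large $Q$.

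Since $J'\propto z^{-2}$, the assumption $2s\ge-\nu$ says that $x^\nu J'$ is nondecreasing. For $x\le1/2$ it follows that $x^\nu J'\le2c_3/Q^2$, and so
\begin{equation}
J(x)\ge\frac1{Q+c_1}-\frac{c_3x^{1-\nu}}{Q^2}.
\end{equation}
At the time $x_1$ defined by $x_1^{1-\nu}=Q/4c_3$, we obtain $L(x_1)\le2Q$ for large $Q$.

However, every trial function has $|f|\le\|g\|/\sqrt3$. Thus $\|g\|^2\ge3$ and $(2/\pi)\int_1^\infty f^2p^2dp\ge(1-2/9\pi)\|g\|^2>2$. Equation~\eqref{U} then gives
\begin{equation}
L(x_1)\ge\frac1c\min\left\{\mathcal Ex_1^{-3},\ x_1^{-3-n_2}\right\}.
\end{equation}
The first entry grows faster than $Q$ because $Q\le c\mathcal E$ and $x_1\to0$. The second does so because $3+n_2>\nu-1$. This contradicts $L(x_1)\le2Q$ and proves the theorem. Only the times $x_1\le x\le1$ were used.

Theorem 2 includes the familiar $k^4$ rise \cite{Byrnes}. It does not forbid that rise. It says that, for a monotonic potential, a sufficiently long $k^4$ rise cannot turn directly into a falling power law. The theorem is asymptotic in $\mathcal E$, and it does not apply to potentials with a local maximum, such as those studied in Ref.~\cite{Karam}.

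\section{Conclusion}

We have extended the Higgs enhancement mechanism from individual numerical examples to an explicit infinite-dimensional class of spectra. The central step is Eq.~\eqref{bound}, which bounds the background by the slope and running of the spectrum for any size of the enhancement. Every spectrum that obeys Eq.~\eqref{cond} with $\Delta<3$ is then produced by the Higgs potential with a positive kinetic function that becomes canonical near the vacuum. Broken power-law peaks of arbitrary height are possible for every rising slope below $3$, and they are impossible for slopes between $3$ and $5$.

Our example has the measured self-coupling, the central value of $n_s$ from CMB and DESI data, and $r$ below the present bound. It stays on the attractor, can supply all the DM as PBHs, and predicts a millihertz signal for LISA.

The theorems concern linear perturbations in a given classical action. We have not computed loop corrections or non-Gaussianity, and the amplitude needed for PBH DM is an estimate. The kinetic function is defined by a linear integral equation and the background equations, and its microscopic origin is left open. Condition \eqref{cond} is sufficient, and we do not claim that it is necessary. A spectrum outside this class can still be tested through Eqs.~\eqref{var} and \eqref{mono}. If SIGW observations determine the small-scale spectrum, the same test will show whether a Higgs field of this kind could have produced it.

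\end{document}
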